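\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\true}{\kw{tt}}
\newcommand{\false}{\kw{ff}}
\newcommand{\bool}{\kw{bool}}
\newcommand{\rf}{\;\kw{ref}}
\newcommand{\Let}[2]{\kw{let}\;#1=#2\;\kw{in}\;}
\newcommand{\If}[3]{\kw{if}\;#1\;\kw{then}\;#2\;\kw{else}\;#3}
\newcommand{\Rec}[2]{\kw{rec}\;#1\;#2.\,}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\co}[2]{\langle #1\le #2\rangle}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ty}{\mathrm{ty}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\Pay}{\mathit{Pay}}
\newcommand{\Vect}{\mathit{Vec}}
\newcommand{\Heap}{\mathit{Heap}}
\newcommand{\conv}{\mathit{conv}}
\newcommand{\Tree}{\mathcal{T}}

\begin{document}
\title{Reachability is Decidable for Finitary PCF with Aliased References and Bounded Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
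\titlerunning{Finitary PCF with Aliased References and Bounded Closures}
\institute{}
\maketitle

\begin{abstract}
Finitary PCF loses the decidability of reachability once programs can allocate references, or even just fresh names. Kobayashi (POPL 2025) set the goal of finding decidable fragments of these extensions, and gave one for Boolean references in which linear types control sharing. We show that sharing need not be controlled at all. Reachability is decidable for all simply typed programs with names and ground references whose closures each capture a bounded number of cells. The bound need not be supplied, aliasing is arbitrary, and both the number of live cells and the nesting of closures may be unbounded. The result extends to all monadic second-order properties. It also extends to references that store functions, under a type system that records which types of cells a closure may capture. The proof adapts an idea that Endo and Terauchi used for effect handlers: a transformation directed by typing derivations replaces polymorphism with coercions, and so produces a program of plain finitary PCF. Finally, we show that neither boundedness nor the type discipline can be dropped. Without the latter, reachability is undecidable even for three cells in a heap that never contains a cycle.
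\end{abstract}

\section{Introduction}

Automatic verifiers for functional languages often reduce a program to one with finite base types and then model check the result~\cite{KSU11}. This works because finitary PCF, the simply typed $\lambda$ calculus with recursion and finite data, has decidable reachability and even decidable monadic second-order (MSO) model checking~\cite{Ong06,Kob13}.

Mutable references do not fit this method. Reachability becomes undecidable when Boolean references are added~\cite{JM78,Ong04,Kob25}, and also when only name creation and comparison are added~\cite{Kob25}. Kobayashi~\cite{Kob25} therefore set the goal of finding decidable fragments of such extensions. He gave the first nontrivial one in which higher-order recursive functions contain cells, using linear types to restrict how cells and closures are shared. Yet sharing is a main reason to use references. A getter and a setter share a cell, and a name is useful only if it can be copied and later compared. To our knowledge, it has been open whether higher-order recursion and unbounded allocation can be combined decidably with unrestricted aliasing, with name comparison, or with cells that store functions.

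In this paper, we give one decidable fragment that has all of these features. Call a program \emph{bounded} if, for some $k$, none of the closures it creates captures more than $k$ distinct cells. For names and ground references, boundedness alone makes reachability decidable. For cells that store functions, we also require typability in a \emph{footprint} type system, whose function types list the types of the cells that may be captured.

The method comes from Endo and Terauchi~\cite{ET25}. They observed that a known CPS transformation for effect handlers needs polymorphism only to run a computation where more effects are allowed. They removed the polymorphism by transforming typing derivations and inserting a coercion at each such use. The usual store-passing transformation has the same obstacle. A function must work in every extension of the store in which it was created, so it becomes polymorphic in that extension~\cite{OR00}, and reachability with higher-rank polymorphism is undecidable~\cite{TK10}. We insert coercions that cut a store down to the part a function can reach and paste the result back. To cope with aliasing, we separate the cells of a closure from its code, so that a coercion can rename the cells of a function without looking inside it.

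Our contributions are the following.
\begin{itemize}
\item We prove that reachability and MSO model checking are decidable for bounded footprint-typable programs. These include all bounded simply typed programs with names and ground references.
\item For every footprint-typable program and every $k$, we decide whether the program respects the bound $k$, and whether it can fail without exceeding $k$. We also give a static criterion for boundedness.
\item We show that the existence of a bound is semi-decidable but undecidable, and that the type discipline cannot be replaced by acyclicity of the heap.
\end{itemize}
Section~\ref{sec:prelim} fixes the language, and Section~\ref{sec:main} presents the results. Sections~\ref{sec:related} and~\ref{sec:conc} discuss related work and conclude. The appendices prove the transformation correct.

\section{Preliminaries}\label{sec:prelim}

The terms of our call-by-value language are as follows, where $b\in\{\true,\false\}$ and $e$ ranges over a finite set of events.
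\[
\begin{array}{rcl}
c&::=&x\mid b\mid \kw{flip}\mid \kw{event}\;e\mid \kw{fail}\mid \Rec{f}{x}c\mid x\;y\mid \Let{x}{c_1}c_2\\
&\mid&\If{x}{c_1}{c_2}\mid \kw{ref}\;x\mid {!x}\mid x:=y\mid x==y
\end{array}
\]
Here $\kw{flip}$ chooses a Boolean nondeterministically and $==$ compares locations. A fresh name is thus just $\kw{ref}\;\true$. We write $c_1\,c_2$ for $\Let{x}{c_1}\Let{y}{c_2}x\;y$, and likewise for the other constructs with variable operands. The forms $\lambda x.c$, $c_1;c_2$ and $\kw{not}\;c$ are the usual abbreviations. A \emph{program} is a closed term.

A \emph{value} is a Boolean, a location $\ell$, or a closure $\langle\Rec{f}{x}c,\eta\rangle$. The environment $\eta$ of a closure gives values to exactly the free variables $y_1,\dots,y_j$ of the function, listed in a fixed order. A \emph{heap} $H$ is a finite map from locations to values. The \emph{support} of a value is a list of distinct locations:
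\[
\begin{array}{c}
\supp\,b=[\,]\qquad\supp\,\ell=[\ell]\\
\supp\,\langle\Rec{f}{x}c,\eta\rangle=\mathit{dedup}(\supp\,\eta(y_1)\cdots\supp\,\eta(y_j)),
\end{array}
\]
where $\mathit{dedup}$ keeps the first occurrence of each element. We also use supports as sets. The support looks inside captured closures but does not follow the heap. For a set $L$ of locations, $H^*(L)$ is the least superset of $L$ that includes $\supp\,H(\ell)$ whenever it contains $\ell$.

\begin{figure}[t]
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
\text{term}&\text{trace}&\text{outcome}&\text{condition}\\\hline
x&\varepsilon&(\eta(x),H)\\
b&\varepsilon&(b,H)\\
\kw{flip}&b&(b,H)&b\in\{\true,\false\}\\
\kw{event}\;e&e&(\true,H)\\
\kw{fail}&\mathit{fail}&\kw{halt}\\
\kw{ref}\;x&\varepsilon&(\ell,H[\ell\mapsto\eta(x)])&\ell\notin\dom\,H\\
!x&\varepsilon&(H(\eta(x)),H)\\
x:=y&\varepsilon&(\true,H[\eta(x)\mapsto\eta(y)])\\
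x==y&\varepsilon&(b,H)&b=\true\text{ iff }\eta(x)=\eta(y)\\
\Rec{f}{x}c&\varepsilon&(V,H)&|\supp\,V|\le k\\
\Rec{f}{x}c&\mathit{over}&\kw{halt}&|\supp\,V|>k
\end{array}
\]
\caption{The evaluation axioms. In the last two rows, $V$ is the closure formed from $\eta$.}
\label{fig:sem}
\end{figure}

The semantics has a parameter $k\in\{1,2,\dots,\infty\}$, and $k=\infty$ gives the ordinary meaning of programs. The judgment $\eta,H\vdash c\Downarrow^w_n o$ says that $c$, run with at most $n$ nested calls, emits the trace $w$ and has the outcome $o$. An outcome is a pair $(V,H')$, or $\kw{halt}$, or $\kw{cut}$. Figure~\ref{fig:sem} gives the axioms. The remaining rules are these.
\begin{itemize}
\item A conditional behaves as the selected branch.
\item The term $\Let{x}{c_1}c_2$ runs $c_1$. If the outcome is $(V,H_1)$, it continues with $c_2$ under $\eta[x\mapsto V]$ and $H_1$, concatenating the traces. Otherwise it has the trace and outcome of $c_1$.
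\item The term $x\;y$ behaves as the call $H\vdash\eta(x)\cdot\eta(y)$.
\item Let $V=\langle\Rec{f}{x}c,\eta'\rangle$. Then $H\vdash V\cdot W\Downarrow^\varepsilon_0\kw{cut}$. Moreover, if $\eta'[f\mapsto V,x\mapsto W],H\vdash c\Downarrow^w_n o$, then $H\vdash V\cdot W\Downarrow^{\mathit{call}\,w}_{n+1}o$.
\end{itemize}
The \emph{computation tree} $\Tree_k(P)$ of a program $P$ consists of the prefixes of all traces of $P$ from the empty heap, for all $n$. MSO formulas are interpreted on it with one successor relation for each label.

\begin{definition}[Reachability and Boundedness]\normalfont
The \emph{reachability problem} asks whether some word of $\Tree_\infty(P)$ ends in $\mathit{fail}$. For finite $k$, the program $P$ is \emph{$k$-bounded} if no word of $\Tree_k(P)$ ends in $\mathit{over}$. It is \emph{bounded} if it is $k$-bounded for some finite $k$.
\end{definition}
The semantics for $k$ and for $\infty$ agree until a closure with more than $k$ cells is created. Hence $\Tree_k(P)=\Tree_\infty(P)$ if $P$ is $k$-bounded.

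\begin{example}\label{ex:one}
Consider the following program.
\[
\begin{array}{l}
\Let{\mathit{pow}}{\Rec{\mathit{pow}}{g}\If{\kw{flip}}{g}{\mathit{pow}\,(\lambda x.g\,(g\,x))}}\\
(\Rec{\mathit{main}}{u}\Let{r}{\kw{ref}\;\true}\\
\qquad\Let{\mathit{toggle}}{(\lambda x.\,r:=\kw{not}\;{!r})}\Let{\mathit{read}}{(\lambda x.\,{!r})}\\
\qquad\Let{h}{\mathit{pow}\,(\lambda x.\mathit{toggle}\,(\mathit{toggle}\;x))}\\
\qquad(\If{\kw{flip}}{\mathit{main}\;\true}{\true});\ h\;\true;\\
\qquad\If{\mathit{read}\;\true}{\true}{\kw{fail}})\;\true
\end{array}
\]
Arbitrarily many cells are live at once, each is shared by several closures, and $h$ is a closure of arbitrary depth. Nevertheless the program is $1$-bounded. It never fails, because $h$ toggles its cell an even number of times.
\end{example}

Simple types are given by $\tau::=\bool\mid\tau\rf\mid\tau\to\tau'$, with the standard typing rules. In particular, $\kw{fail}$ has every type, the operands of $==$ have the same reference type, and $\kw{flip}$, events, assignments and comparisons have type $\bool$. A simply typed program has \emph{ground store} if $\tau$ is arrow-free for every type $\tau\rf$ in its derivation.

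By \emph{finitary PCF} we mean the simply typed call-by-value language with recursion, products, finite base types, $\kw{flip}$, events and an aborting constant $\kw{halt}$, but no references. The tree $\Tree(Q)$ of such a program consists of the sequences of events and $\kw{flip}$ results along its finite reduction sequences. CPS transformation and currying turn $Q$ into a higher-order recursion scheme, so Ong's theorem applies.

\begin{theorem}[\cite{Ong06}; see also \cite{Kob13,DG24}]\label{thm:ong}
Given a finitary PCF program $Q$ and an MSO sentence $\psi$, it is decidable whether $\Tree(Q)$ satisfies $\psi$.
\end{theorem}

\begin{theorem}[\cite{Kob25}]\label{thm:kob}
Reachability is undecidable for simply typed programs with ground store.
\end{theorem}

\section{Main Results}\label{sec:main}

\emph{Footprint types} refine simple types by annotating arrows:
\[
\tau::=\bool\mid\tau\rf\mid\tau\xrightarrow{\Delta,m}\tau'.
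\]
Here $\Delta$ is a finite set of footprint types and $m\in\mathbb N\cup\{\infty\}$. A function of this type captures at most $m$ cells, and their contents have types in $\Delta$. The definition is inductive, so no type occurs in its own annotation. We write $\Delta(\tau)$ and $m(\tau)$ for the annotations of a function type, and put
\[
\Delta(\bool)=\emptyset,\quad m(\bool)=0,\qquad\Delta(\tau\rf)=\{\tau\},\quad m(\tau\rf)=1.
\]

\begin{figure}[t]
\[
\begin{array}{c}
\dfrac{\begin{array}{c}
T=\tau\xrightarrow{\Delta,m}\tau'\qquad\Gamma,f:T,x:\tau\vdash c:\tau'\\
\bigcup_{t}\Delta(\Gamma(y_t))\subseteq\Delta\qquad\sum_t m(\Gamma(y_t))\le m
\end{array}}{\Gamma\vdash\Rec{f}{x}c:T}\;(\textsc{T-Rec})\\[3ex]
\dfrac{\Gamma(x)=\tau\xrightarrow{\Delta,m}\tau'\quad\Gamma(y)=\tau}{\Gamma\vdash x\;y:\tau'}\;(\textsc{T-App})\qquad
\dfrac{\Gamma\vdash c:\tau\quad\tau\le\tau'}{\Gamma\vdash c:\tau'}\;(\textsc{T-Sub})\\[3ex]
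\bool\le\bool\qquad\tau\rf\le\tau\rf\qquad
\dfrac{\tau_2\le\tau_1\quad\tau_1'\le\tau_2'\quad\Delta_1\subseteq\Delta_2\quad m_1\le m_2}
{\tau_1\xrightarrow{\Delta_1,m_1}\tau_1'\;\le\;\tau_2\xrightarrow{\Delta_2,m_2}\tau_2'}
\end{array}
\]
\caption{Footprint typing. In (\textsc{T-Rec}), the $y_t$ are the free variables of $\Rec{f}{x}c$.}
\label{fig:types}
\end{figure}

Figure~\ref{fig:types} shows the rules that differ from simple typing. No rule restricts the duplication of a variable. A program is \emph{footprint-typable} if it has a derivation in this system, and \emph{counted} if it has one in which $\infty$ does not occur.

\begin{example}\label{ex:two}
The program of Example~\ref{ex:one} is counted. Give $\mathit{toggle}$, $\mathit{read}$ and $h$ the type $F=\bool\xrightarrow{\{\bool\},1}\bool$, and give $\mathit{pow}$ the type $F\xrightarrow{\emptyset,0}F$. Now replace the definition of $h$ by
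\[
(\Rec{\mathit{mix}}{g}\lambda g'.\,\If{\kw{flip}}{g}{\mathit{mix}\,(\lambda x.g\,(g'x))\,(\lambda x.g'(g\,x))})\;\mathit{toggle}\;\mathit{read}.
\]
The counts $m$ of $g$ and $m'$ of $g'$ must satisfy $m+m'\le m$ and $m'\ge1$, so the new program is not counted. It is still $1$-bounded, because $g$ and $g'$ capture the same cell.
\end{example}

\begin{example}\label{ex:three}
Subtyping matters when cells store functions. Consider
\[
\Let{\mathit{id}}{\lambda x.x}\Let{r}{\kw{ref}\;\mathit{id}}\Let{s}{\kw{ref}\;\mathit{id}}s:=\lambda x.(!r)\,x.
\]
It is counted, with $r:U_0\rf$ and $s:U_1\rf$, where $U_0=\bool\xrightarrow{\emptyset,0}\bool$ and $U_1=\bool\xrightarrow{\{U_0\},1}\bool$. The derivation uses $U_0\le U_1$. Without (\textsc{T-Sub}), both cells would have the same content type $U$, and we would need $U\in\Delta(U)$.
\end{example}

\begin{theorem}[Decidability]\label{thm:main}
Reachability and MSO model checking of $\Tree_\infty(P)$ are decidable for bounded footprint-typable programs $P$. In particular, they are decidable for
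\begin{enumerate}
\item all bounded simply typed programs with ground store, and
\item all counted programs.
\end{enumerate}
\end{theorem}
The algorithm receives only the program and the property. It is not given a bound. Theorem~\ref{thm:main} follows from a result that does not assume boundedness.

\begin{theorem}\label{thm:k}
Given a footprint-typable program $P$, a finite $k\ge1$ and an MSO sentence $\psi$, it is decidable whether $\Tree_k(P)$ satisfies $\psi$. In particular, one can decide whether $P$ is $k$-bounded, and whether $P$ can fail without creating a closure with more than $k$ cells.
\end{theorem}

Section~\ref{subsec:trans} proves both theorems. Section~\ref{subsec:bound} studies the boundedness hypothesis, and Section~\ref{subsec:acyclic} studies the typing hypothesis.

\subsection{Typing-Derivation-Directed Store Passing and the Proof of Theorem~\ref{thm:main}}\label{subsec:trans}

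Fix a finite $k\ge1$ and a typing derivation of $P$. We write derivations as \emph{elaborated terms}: every subterm carries its type, and a use of (\textsc{T-Sub}) is written $c\co{\tau}{\tau'}$. Let $|c|$ be the number of nodes of an elaborated term.

The \emph{height} of $\bool$ is $0$. The height of any other type is one more than the largest height of its immediate components, where the members of $\Delta$ count as components. Let $\Delta^*(\tau)$ be the least superset of $\Delta(\tau)$ that includes $\Delta(\sigma)$ whenever it contains $\sigma$. For $T=\tau\xrightarrow{\Delta,m}\tau'$, put
\[
\Theta(T)=\Delta^*(T)\cup\Delta^*(\tau)\cup\Delta^*(\tau').
\]
Every member of $\Theta(T)$ has smaller height than $T$.

Let $\Theta_0$ be the finite set of types in the derivation, closed under components, and let $d$ be their largest height. Define
\[
R=1+k+\dots+k^d,\qquad M=(2kR+k)R,\qquad K=M(|P|+1).
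\]
We will see that at most $M$ cells cross the boundary of a call, and that $K$ cells suffice for one activation of a function. A \emph{local name} is a pair $a=(\sigma,i)$ with $\sigma\in\Theta_0$ and $1\le i\le K$. Its type is $\ty(a)=\sigma$. Different activations use the same local names for different cells. Let $\Vect$ be the finite base type of lists of at most $k$ distinct local names.

\paragraph{Types.}
A value is transformed to a pair $u=(u.\mathit{vec},u.\mathit{pay})$. The \emph{vector} lists its cells, and the \emph{payload} describes the rest of the value independently of what those cells are called.
\[
\begin{array}{l}
\sem{\tau}=\Vect\times\Pay(\tau)\qquad\Pay(\bool)=\bool\qquad\Pay(\tau\rf)=\kw{unit}\\[.5ex]
\Pay(T)=\Vect\times\sem{\tau}\times\Heap(\Theta(T))\to\sem{\tau'}\times\Heap(\Theta(T))
\quad\text{for }T=\tau\xrightarrow{\Delta,m}\tau'\\[.5ex]
\Heap(\Theta)=\prod_{a\,:\,\ty(a)\in\Theta}\;\bool\times\sem{\ty(a)}
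\end{array}
\]
This is a definition by induction on height. In a \emph{local heap} $h:\Heap(\Theta)$, the Boolean says whether the entry is present. Absent entries hold a fixed dummy value, which exists at every target type. We treat $h$ as a partial map, and define $h^*(A)$ by following vectors. Note that the payload of a function receives the function's own vector as its first argument.

\paragraph{Administrative operations.}
Consider an operation that inspects only the finite-type components of its arguments and otherwise just moves payloads. It is definable in finitary PCF by a finite case analysis, which terminates and emits nothing. On unintended inputs it may return a dummy. Lookup, update, restriction $h|_A$, the computation of $h^*(A)$, and list operations are of this kind. So are the following.
\begin{itemize}
\item $\mathit{fresh}_\sigma(h)$ is the least local name of type $\sigma$ outside $\dom\,h$.
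\item $\conv_\Theta(h)$ converts $h$ to type $\Heap(\Theta)$. It drops the entries whose types are outside $\Theta$ and fills new positions with absent entries.
\item For a type-preserving injection $\pi$ on local names, $\pi\cdot(v,p)=(\pi(v),p)$. The heap $\pi\cdot h$ maps $\pi(a)$ to $\pi\cdot h(a)$.
\item $\mathit{merge}(h,A,(u,h'))$ takes the first type-preserving injection $\pi$ on $\dom\,h'$ that fixes $A$ pointwise and sends $\dom\,h'\setminus A$ outside $\dom\,h$. It returns $\pi\cdot u$ paired with the heap $h$ overridden by $\pi\cdot h'$.
\end{itemize}

\paragraph{Subtyping derivations.}
A subtyping derivation acts on payloads. As in~\cite{ET25}, $@$ denotes an application carried out during the transformation. For Boolean and reference types, $\sem{\tau\le\tau}@p=p$. For function types $T_i=\tau_i\xrightarrow{\Delta_i,m_i}\tau_i'$, we define
\[
\begin{array}{l}
\sem{T_1\le T_2}@p=\lambda(v,(v_1,p_1),h).\\
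\qquad\Let{((v_2,p_2),h')}{p\,(v,\,(v_1,\sem{\tau_2\le\tau_1}@p_1),\,\conv_{\Theta(T_1)}(h))}\\
\qquad((v_2,\sem{\tau_1'\le\tau_2'}@p_2),\,\conv_{\Theta(T_2)}(h')).
\end{array}
\]

\paragraph{Typing derivations.}
Figure~\ref{fig:trans} defines a target term $\sem{c}h$ for each elaborated term $c$ and each $h:\Heap(\Theta_0)$. There, $\mathit{pos}(v',v)$ lists the positions in $v$ of the elements of $v'$, and $v[I]$ lists the elements of $v$ at the positions $I$. For a function $\Rec{f}{x}c$ of type $T$ with free variables $y_1,\dots,y_j$, the figure uses the following target value.
\[
\begin{array}{l}
\mathit{Code}(I_1,p_1,\dots,I_j,p_j)=\Rec{g}{(v,x,h)}\kw{event}\;\mathit{call};\\
\qquad\kw{let}\;y_1=(v[I_1],p_1),\ \dots,\ y_j=(v[I_j],p_j),\ f=(v,g)\;\kw{in}\\
\qquad\Let{(u,h')}{\sem{c}(\conv_{\Theta_0}(h))}\\
\qquad(u,\ \conv_{\Theta(T)}(h'|_{h'^*(\dom\,h\,\cup\,u.\mathit{vec})}))
\end{array}
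\]
The position lists $I_t$ record how the captured values alias one another. On return, the function keeps every cell it was given, because the caller may have other pointers to it. It also keeps the new cells that escape, and it discards the rest.

\begin{figure}[t]
\[
\begin{array}{rcl}
\sem{x}h&=&(x,h)\\
\sem{b}h&=&(([\,],b),h)\\
\sem{\kw{flip}}h&=&\Let{z}{\kw{flip}}(([\,],z),h)\\
\sem{\kw{event}\;e}h&=&\kw{event}\;e;\ (([\,],\true),h)\\
\sem{\kw{fail}}h&=&\kw{event}\;\mathit{fail};\ \kw{halt}\\
\sem{\Let{x}{c_1}c_2}h&=&\Let{(x,h_1)}{\sem{c_1}h}\sem{c_2}h_1\\
\sem{\If{x}{c_1}{c_2}}h&=&\If{x.\mathit{pay}}{\sem{c_1}h}{\sem{c_2}h}\\
\sem{\kw{ref}\;x}h&=&\Let{a}{\mathit{fresh}_\sigma(h)}(([a],()),h[a\mapsto x])\\
\sem{!x}h&=&(h(\mathit{head}\;x.\mathit{vec}),h)\\
\sem{x:=y}h&=&(([\,],\true),h[\mathit{head}\;x.\mathit{vec}\mapsto y])\\
\sem{x==y}h&=&(([\,],x.\mathit{vec}=y.\mathit{vec}),h)\\
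\sem{\Rec{f}{x}c}h&=&\Let{v}{\mathit{dedup}(y_1.\mathit{vec}\cdots y_j.\mathit{vec})}\\
&&\kw{if}\;|v|>k\;\kw{then}\;(\kw{event}\;\mathit{over};\ \kw{halt})\;\kw{else}\\
&&\kw{let}\;I_t=\mathit{pos}(y_t.\mathit{vec},v),\ p_t=y_t.\mathit{pay}\ \ (1\le t\le j)\;\kw{in}\\
&&((v,\mathit{Code}(I_1,p_1,\dots,I_j,p_j)),h)\\
\sem{x\;y}h&=&\Let{A}{h^*(x.\mathit{vec}\cup y.\mathit{vec})}\\
&&\mathit{merge}(h,A,\ x.\mathit{pay}\,(x.\mathit{vec},y,\conv_{\Theta(T)}(h|_A)))\\
\sem{c\co{\tau}{\tau'}}h&=&\Let{((v,p),h')}{\sem{c}h}((v,\sem{\tau\le\tau'}@p),h')
\end{array}
\]
\caption{The transformation of typing derivations. The variable $x$ has type $\sigma$ in $\kw{ref}\;x$ and type $T$ in $x\;y$.}
\label{fig:trans}
\end{figure}

\begin{theorem}[Typability Preservation]\label{thm:typ}
If $\tau\le\tau'$ and $p:\Pay(\tau)$, then $\sem{\tau\le\tau'}@p:\Pay(\tau')$. If $\Gamma\vdash c:\tau$, then $\sem{c}h$ has type $\sem{\tau}\times\Heap(\Theta_0)$ in finitary PCF, under the assumptions $h:\Heap(\Theta_0)$ and $x:\sem{\Gamma(x)}$ for $x\in\dom\,\Gamma$.
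\end{theorem}
\begin{proof}
By induction on derivations. Heaps change type only through $\conv$ and $\mathit{merge}$. In $\mathit{Code}$, the type $\Heap(\Theta_0)$ occurs only inside the body, so $g$ has type $\Pay(T)$.\qed
\end{proof}

Let $Q$ be the finitary PCF program $\sem{P}h_\emptyset$, where $h_\emptyset$ is the empty local heap.

\begin{theorem}[Simulation]\label{thm:sim}
$\Tree(Q)=\Tree_k(P)$.
\end{theorem}
The proof is in Appendix~\ref{app:sim}.

We can now prove Theorem~\ref{thm:k}. Find a typing derivation of $P$ by enumeration, construct $Q$, and apply Theorems~\ref{thm:ong}, \ref{thm:typ} and~\ref{thm:sim}. The presence of the label $\mathit{over}$ or $\mathit{fail}$ is an MSO property.

For Theorem~\ref{thm:main}, test $k$-boundedness for $k=1,2,\dots$ until the answer is positive. This search ends because $P$ is bounded. Then $\Tree_\infty(P)=\Tree_k(P)$, and Theorem~\ref{thm:k} applies.

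For item~1, let $\Delta_0$ be the set of all $\sigma$ such that $\sigma\rf$ occurs in the simple typing derivation. These types are arrow-free, so they are already footprint types. Annotating every arrow with $\Delta_0,\infty$ gives a footprint derivation.

For item~2, Lemma~\ref{lem:value} in Appendix~\ref{app:elab} shows that a counted program is $k$-bounded for every $k\ge1$ that is at least the largest count in its derivation. This finishes the proof of Theorem~\ref{thm:main}.

\subsection{Boundedness Can Be Confirmed but Not Refuted}\label{subsec:bound}

Theorem~\ref{thm:kob} shows that boundedness cannot be omitted from Theorem~\ref{thm:main}. Theorem~\ref{thm:k} is still useful for unbounded programs. Every failing run respects some bound, so increasing $k$ eventually finds each failure. However, the search for a bound cannot be turned into a decision procedure.

\begin{theorem}\label{thm:bounded}
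The set of bounded footprint-typable programs is recursively enumerable. Boundedness is undecidable even for programs with ground store.
\end{theorem}
\begin{proof}
Enumerability follows from Theorem~\ref{thm:k}. For undecidability we reduce from the halting problem for two-counter machines~\cite{Min67}, in the manner of~\cite{Kob25}. Represent counters by functions of type $\bool\to\bool$:
\[
\begin{array}{l}
\mathit{zero}=\lambda x.\false\\
\mathit{inc}\;c=\Let{r}{\kw{ref}\;\true}\lambda x.\,\If{!r}{(r:=\false;\true)}{c\;x}.
\end{array}
\]
The value of a counter is the number of cells in its support that hold $\true$. A call returns $\false$ if this number is zero. Otherwise it decrements the number and returns $\true$.

Simulate the machine by a curried recursive function. Its arguments are Booleans encoding the control state, the two counters, and a third counter that is incremented at every step. If the machine halts, the only run is finite, so the program is bounded. If it does not halt, the support of the third counter grows without bound.\qed
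\end{proof}

\subsection{Acyclicity of the Heap Does Not Capture Decidability}\label{subsec:acyclic}

Footprint typing rules out cycles in the heap, that is, in the graph with an edge from $\ell$ to each member of $\supp\,H(\ell)$. Since boundedness is a condition on runs, one might hope to replace the type system by the run-time condition that the heap stays acyclic. This is not possible.

\begin{theorem}\label{thm:acyclic}
Reachability is undecidable for simply typed programs that allocate exactly three cells and whose heaps are acyclic at all times.
\end{theorem}
\begin{proof}
We simulate a two-counter machine by a recursive function as above, without the third counter, and execute $\kw{fail}$ when it halts. Let $\mathit{zero}=\lambda x.\false$. The program starts with
\[
\Let{\mathit{nil}}{\kw{ref}\;\mathit{zero}}\Let{\mathit{out}}{\kw{ref}\;\mathit{zero}}\Let{\mathit{port}}{\kw{ref}\;\mathit{nil}}\dots
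\]
and represents the successor of a counter $c$ by
\[
\lambda x.\,\Let{o}{!\mathit{port}}\mathit{port}:=\mathit{nil};\ o:=c;\ \true.
\]
To test and decrement $c$, it executes
\[
\mathit{out}:=\mathit{zero};\ \mathit{port}:=\mathit{out};\ \Let{y}{c\;\true}\mathit{port}:=\mathit{nil};\ y.
\]
The result is $\false$ if $c$ represents zero. Otherwise it is $\true$, and the predecessor of $c$ can be read from $\mathit{out}$. So the program fails exactly when the machine halts.

The support of every counter is contained in $\{\mathit{port},\mathit{nil}\}$. The cell $\mathit{nil}$ always holds $\mathit{zero}$, and $\mathit{port}$ holds $\mathit{nil}$ or $\mathit{out}$. A cycle would therefore need edges in both directions between $\mathit{port}$ and $\mathit{out}$. But $\mathit{port}$ holds $\mathit{out}$ only while $\mathit{out}$ holds $\mathit{zero}$.\qed
\end{proof}
These programs are $3$-bounded. Hence footprint typing cannot be weakened to simple typing in Theorem~\ref{thm:main}, even when acyclicity is assumed.

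\section{Related Work}\label{sec:related}

The closest result is Kobayashi's decidable fragment with Boolean references~\cite{Kob25}, which is also proved by a transformation into finitary PCF. It uses linear types and records the size of a closure's store in its type. Our counts, and the separation of a closure into data and code, follow that work. The difference is that our closures carry the names of their cells, while the contents travel in a local heap. This is what makes linearity unnecessary and supports name comparison and stored functions. Moreover, our bound may be discovered from the runs, so it covers programs such as the second one in Example~\ref{ex:two}, where static counting fails. Resource usage verification~\cite{Kob13} also permits unbounded allocation and sharing, but there the state of a resource does not influence control flow.

Our proof strategy is that of Endo and Terauchi~\cite{ET25}, who build on the CPS transformation of Materzok and Biernacki~\cite{MB11}. The reading of subtyping as coercion goes back further~\cite{BCGS91}. Footprints play the role that answer types play in~\cite{ET25}: both are finite annotations from which a target type can be built by induction. Related decidability results for handlers appear in~\cite{SDU25,CDS26}. These works concern control effects, whereas ours concerns allocation.

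For first-order programs, Bouajjani, Fratani and Qadeer~\cite{BFQ07} obtain decidability when the heap visible to each procedure is bounded. Reachability is also decidable for pushdown register automata, but not for their order-two generalization~\cite{MRT17}. Passing only the reachable part of the heap to a callee is the local-heap semantics of Rinetzky et al.~\cite{RBRSW05}, and heap fragments have been used in approximate analyses of higher-order programs~\cite{GM21}. We take the frame discipline from this line of work. It does not by itself give decidability at higher order, because a bounded number of cells still allows infinitely many closures. Our transformation leaves those closures to finitary PCF.

Representing an object by a list of names and a name-free shape is familiar from nominal sets~\cite{Pit13}. Recording captured types on arrows originates in closure typing~\cite{LW91}. Stratified store types were used to prove termination by Boudol~\cite{Bou10} and Amadio~\cite{Ama09}. Here stratification serves to make the transformed types finite in the presence of general recursion.

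\section{Conclusion}\label{sec:conc}

Aliasing does not prevent the model checking of higher-order recursive programs with dynamic allocation. For names and ground references, it suffices that closures capture boundedly many cells. For stored functions, it suffices in addition that the types of the captured cells are well founded. Neither condition can be dropped. In both cases a derivation-directed transformation reduces the problem to finitary PCF, with coercions in place of polymorphism over stores.

We make no claim of efficiency, as reachability is already nonelementary without references~\cite{TK14}. We also leave open the combination with effect handlers, where a captured continuation can hold the cells of arbitrarily many stack frames.

\appendix
\section{Semantics of Elaborated Terms}\label{app:elab}

We run elaborated terms by making coercions explicit. Each location has a fixed content type $\ty(\ell)$, with infinitely many locations of each type. Allocation chooses a location of the required type.

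We add \emph{wrapped} functions $V\co{T_1}{T_2}$, which have the same support as $V$. For Boolean and reference types, $V\co{\tau}{\tau}$ just means $V$. There are two new rules.
\begin{itemize}
\item The term $c\co{\tau}{\tau'}$ runs $c$ and wraps its result, if there is one.
\item For $T_i=\tau_i\xrightarrow{\Delta_i,m_i}\tau_i'$, the call $V\co{T_1}{T_2}\cdot W$ runs $V\cdot W\co{\tau_2}{\tau_1}$ and wraps its result, if there is one, with $\co{\tau_1'}{\tau_2'}$.
\end{itemize}
Neither rule changes the trace or the depth $n$.

Values are typed inductively. We have $b:\bool$ and $\ell:\ty(\ell)\rf$. A closure has the type of its function, provided its environment has the types assumed in (\textsc{T-Rec}). If $V:T_1$, then $V\co{T_1}{T_2}:T_2$.

\begin{lemma}\label{lem:value}
If $V:\tau$, then $|\supp\,V|\le m(\tau)$, and $\ty(\ell)\in\Delta(\tau)$ for all $\ell\in\supp\,V$.
\end{lemma}
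\begin{proof}
By induction on $V$. Booleans and locations are immediate. For a closure, use the last two premises of (\textsc{T-Rec}). For a wrapper, note that $T_1\le T_2$ implies $\Delta(T_1)\subseteq\Delta(T_2)$ and $m(T_1)\le m(T_2)$.\qed
\end{proof}

A \emph{state} consists of a heap $H$ and either an environment or the two operands of a call. It is \emph{good} if the environment or operands have the expected types, $H(\ell):\ty(\ell)$ for all $\ell\in\dom\,H$, and every value in the state has a support of size at most $k$ contained in $\dom\,H$.

\begin{lemma}\label{lem:total}
Fix a good state, a depth $n$, and an infinite sequence $\beta$ of results for $\kw{flip}$.
\begin{enumerate}
\item There is an evaluation derivation that follows $\beta$.
\item Every state in such a derivation is good. If its outcome is $(V',H')$, then $\dom\,H\subseteq\dom\,H'$, and $V'$ and $H'$ form a good state in which $V'$ has the expected type.
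\item Erasing types and wrappers gives a derivation of Section~\ref{sec:prelim} with the same trace.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $n$. For each $n$, treat calls first, by induction on the number of wrappers around the function. A call of a closure is either cut or runs the body at depth $n-1$. Then treat terms, by structural induction.

Typing ensures that operands have the right form, so some rule always applies, and every rule preserves types. A newly formed closure is returned only if its support has size at most $k$. Erasure does not change supports, so it preserves this test. The two new rules erase to their premises.\qed
\end{proof}

\begin{lemma}\label{lem:size}
Consider a call $H\vdash V\cdot W$ in a good state, with $V:T$. Let $A=H^*(\supp\,V\cup\supp\,W)$. If the outcome is $(V',H')$, let $B=H'^*(A\cup\supp\,V')$. Then $A$ and $B$ have at most $M$ elements, and all their elements have types in $\Theta(T)$.
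\end{lemma}
\begin{proof}
By Lemma~\ref{lem:value}, a heap edge from $\ell$ to $\ell'$ implies $\ty(\ell')\in\Delta(\ty(\ell))$. So heights decrease strictly along edges. Each location has at most $k$ outgoing edges, and therefore reaches at most $R$ locations, itself included. This gives $|A|\le2kR\le M$ and $|B|\le(2kR+k)R=M$.

By Lemma~\ref{lem:value} again, the locations in the supports of $V$, $W$ and $V'$ have types in $\Theta(T)$. This set includes $\Delta(\sigma)$ whenever it contains $\sigma$, so the property is preserved along the edges of both heaps.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:sim}}\label{app:sim}

To each well-typed value $V$ with at most $k$ locations in its support, we assign a closed target value $\pay(V)$:
\[
\begin{array}{l}
\pay(b)=b\qquad\pay(\ell)=()\qquad\pay(V\co{T_1}{T_2})=\sem{T_1\le T_2}@\pay(V)\\
\pay(V)=\mathit{Code}(I_1,\pay(\eta(y_1)),\dots,I_j,\pay(\eta(y_j)))\quad\text{for }V=\langle\Rec{f}{x}c,\eta\rangle,
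\end{array}
\]
where $I_t=\mathit{pos}(\supp\,\eta(y_t),\supp\,V)$.

A \emph{view} of $H$ is a type-preserving injection $\iota$ into the local names, whose domain $L\subseteq\dom\,H$ is \emph{closed}, meaning that $H^*(L)=L$. If $\supp\,V\subseteq L$, put
\[
V^\iota=(\iota(\supp\,V),\ \pay(V)).
\]
Let $\eta^\iota$ be defined pointwise, and let $H^\iota$ be the local heap that maps $\iota(\ell)$ to $H(\ell)^\iota$ for $\ell\in L$. Since $\pay(V)$ does not depend on $\iota$, we have
\begin{equation}\label{eq:view}
\pi\cdot V^\iota=V^{\pi\circ\iota}\qquad\text{and}\qquad(H^\iota)^*(\iota(X))=\iota(H^*(X))\quad\text{for }X\subseteq L.
\end{equation}

\begin{lemma}\label{lem:sim}
Consider an evaluation derivation from a good state with heap $H$, with trace $w$ and outcome $o$. Let $\iota$ be a view of $H$ with domain $L$. Suppose we are in one of the following situations.
\begin{description}
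\item[(T)] The derivation evaluates a subterm $c$ of $P$ under $\eta$. The set $L$ includes the supports of the values in $\eta$, and $|L|+M|c|\le K$. Let $t$ be $\sem{c}H^\iota$ with $\eta^\iota$ substituted for its free variables.
\item[(C)] The derivation evaluates a call $V\cdot W$, and $L=H^*(\supp\,V\cup\supp\,W)$. Let $t=\pay(V)\,(\iota(\supp\,V),W^\iota,H^\iota)$.
\end{description}
Then $t$ has a finite reduction sequence with trace $w$. If $o=\kw{halt}$, the sequence ends by aborting. If $o=(V',H')$, it ends in $(V'^{\iota'},H'^{\iota'})$ for a view $\iota'$ of $H'$ whose domain $L'$ satisfies the following.
\begin{enumerate}
\item[(a)] $\iota'$ extends $\iota$, and $\supp\,V'\subseteq L'$.
\item[(b)] $L'\cap\dom\,H=L$.
\item[(c)] $H'$ agrees with $H$ on $\dom\,H\setminus L$.
\item[(d)] In (T), $|L'|\le|L|+M|c|$. In (C), $L'=H'^*(L\cup\supp\,V')$.
\end{enumerate}
\end{lemma}
Local heaps have type $\Heap(\Theta_0)$ in (T). In (C) they have type $\Heap(\Theta(T))$, where $V:T$, which is possible by Lemma~\ref{lem:size}.

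\begin{proof}
By induction on the derivation. A call cut at depth $0$ is matched by the empty reduction sequence. In each case below, the term that simulates a premise is reached in evaluation position. So if a premise has outcome $\kw{halt}$ or $\kw{cut}$, the induction hypothesis gives the claim at once. We therefore assume that premises return values.

\emph{Variables, constants, $\kw{flip}$, events and $\kw{fail}$.} These follow directly from Figure~\ref{fig:trans}, with $\iota'=\iota$.

\emph{Heap operations.} Reading and writing touch a location of $L$. The value read has its support in $L$ because $L$ is closed. The value written has its support in $L$ by hypothesis, so $L$ stays closed. Comparison is correct because $\iota$ is injective. In these cases take $\iota'=\iota$.

For the allocation of $\ell$, we have $|L|<K$, so $\mathit{fresh}$ returns an unused name $a$ of the right type. Take $\iota'=\iota[\ell\mapsto a]$. Its domain is closed, and (b) holds because $\ell\notin\dom\,H$.

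\emph{Closure creation.} Let $V$ be the closure. Since $\iota$ is injective, the list $v$ computed by the target is $\iota(\supp\,V)$. So the two tests against $k$ agree, and the target computes the same position lists as the definition of $\pay(V)$. It either emits $\mathit{over}$ and aborts, or returns $(V^\iota,H^\iota)$.

\emph{Conditionals and coercions.} Apply the induction hypothesis to the premise. A coercion leaves the support unchanged, and it changes the payload as in the definition of $\pay$.

\emph{Let.} The induction hypothesis for $c_1$ gives a view $\iota_1$ of the intermediate heap $H_1$, with domain $L_1$. By (a), $\eta^{\iota_1}=\eta^\iota$, and $L_1$ includes the support of the new value. By (d), $|L_1|+M|c_2|\le K$. So the induction hypothesis applies to $c_2$ and $\iota_1$, and gives $\iota'$.

Conditions (a) and (d) follow by composition. For (b), use $\dom\,H\subseteq\dom\,H_1$ to get $L'\cap\dom\,H=L_1\cap\dom\,H=L$. For (c), a location of $\dom\,H\setminus L$ lies outside $L_1$ by (b), so neither $c_1$ nor $c_2$ changes it.

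\emph{Application $x\;y$.} Let $A=H^*(\supp\,\eta(x)\cup\supp\,\eta(y))$. Then $A\subseteq L$, and $\kappa=\iota|_A$ is a view. By~(\ref{eq:view}), the target computes $\iota(A)$ and restricts its heap to $H^\kappa$. By Lemma~\ref{lem:size}, $\conv$ drops no entry. The induction hypothesis (C) shows that the call returns $(V'^{\kappa'},H'^{\kappa'})$, where $\kappa'$ extends $\kappa$. Its domain $B$ satisfies $B\cap\dom\,H=A$, and $|B|\le M$ by Lemma~\ref{lem:size}.

Since $|L|+M\le K$, every type has at least $M$ local names outside $\iota(L)$. So the injection $\pi$ required by $\mathit{merge}$ exists. Define
\[
\iota'=\iota\cup(\pi\circ\kappa'),\qquad L'=L\cup B.
\]
This is a function, because $L\cap B=A$ and $\pi\circ\kappa'$ agrees with $\iota$ on $A$. It is injective, because $\pi\circ\kappa'$ sends $B\setminus A$ outside $\iota(L)$.

The set $B$ is closed in $H'$. For $\ell\in L\setminus A$, condition (c) of the call gives $H'(\ell)=H(\ell)$, whose support lies in $L$. Hence $L'$ is closed in $H'$, and $\iota'$ is a view.

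On $\iota(L\setminus A)$, the merged heap keeps the entries of $H^\iota$, which are those of $H'^{\iota'}$. On $\iota'(B)$, it has the entries of $\pi\cdot H'^{\kappa'}$, which are those of $H'^{\iota'}$ by~(\ref{eq:view}). Likewise $\pi\cdot V'^{\kappa'}=V'^{\iota'}$. Conditions (a)--(d) follow from those of the call, together with $A\subseteq L$ and $|B|\le M$.

\emph{Call of a closure $V=\langle\Rec{f}{x}c,\eta'\rangle$.} The target emits $\mathit{call}$. It binds each $y_t$ to
\[
(\iota(\supp\,V)[I_t],\ \pay(\eta'(y_t)))=\eta'(y_t)^\iota,
\]
and it binds $f$ to $V^\iota$ and $x$ to $W^\iota$. By Lemma~\ref{lem:size}, $|L|+M|c|\le M+M|P|=K$. So the induction hypothesis (T) applies to the body and gives a view $\iota''$ of $H'$.

The domain of $\iota''$ is closed and includes $L\cup\supp\,V'$, so it includes $L'=H'^*(L\cup\supp\,V')$. Let $\iota'=\iota''|_{L'}$. By~(\ref{eq:view}), the final restriction in $\mathit{Code}$ produces $H'^{\iota'}$. By Lemma~\ref{lem:size}, $\conv$ drops no entry. Conditions (a)--(c) are inherited from the body, since $L\subseteq L'\subseteq\dom\,\iota''$. Condition (d) holds by definition.

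\emph{Call of a wrapped function $V=U\co{T_1}{T_2}$.} Wrappers preserve supports, so the inner call $U\cdot W\co{\tau_2}{\tau_1}$ has the same set $L$. By Lemma~\ref{lem:size} for the inner call, $\conv_{\Theta(T_1)}$ drops no entry. The target therefore reaches the term prescribed by (C) for the inner call, and the induction hypothesis gives $\iota'$.

The target then coerces the payload of the result, which matches the wrapping in the source and leaves $L'$ unchanged. By Lemma~\ref{lem:size} for the outer call, $\conv_{\Theta(T_2)}$ drops no entry either.\qed
\end{proof}

We now prove Theorem~\ref{thm:sim}. Fix an infinite sequence $\beta$ of results for $\kw{flip}$. Then $Q$ has a unique run following $\beta$. Let $w_\beta$ be its finite or infinite trace.

By Lemma~\ref{lem:total}, for each $n$ the elaborated program has a derivation at depth $n$ that follows $\beta$. Its trace $w_n$ is also the trace of $P$ for $\beta$ and $n$ in the semantics of Section~\ref{sec:prelim}. That trace is unique, because the choice of fresh locations does not affect it. Lemma~\ref{lem:sim}(T), applied with the empty view, shows that every $w_n$ is a prefix of $w_\beta$.

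If some outcome is not $\kw{cut}$, then the run of $Q$ ends after the corresponding trace $w_n$, so $w_\beta=w_n$. If every outcome is $\kw{cut}$, then $w_n$ contains at least $n$ labels $\mathit{call}$, so the $w_n$ are arbitrarily long prefixes of $w_\beta$. In both cases, the finite prefixes of $w_\beta$ are exactly the prefixes of the words $w_n$. Taking the union over all $\beta$ gives $\Tree(Q)=\Tree_k(P)$.\qed

\end{document}
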